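\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\renewcommand{\emph}[1]{{\bfseries\itshape{#1}}}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathcal{P}^{\tau}}
\newcommand{\lcf}{\lbrack\!\lbrack}
\newcommand{\rcf}{\rbrack\!\rbrack}
\newcommand{\lvec}[1]{\overleftarrow{#1}}
\newcommand{\rvec}[1]{\overrightarrow{#1}}
\newcommand{\pai}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Regular discrete Lagrangians on Lie groupoids]{Regular discrete
Lagrangians on Lie groupoids: a proof on one source fiber}
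\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Marrero, Mart\'{\i}n de Diego and
Mart\'{\i}nez which characterizes the regular discrete Lagrangians $L$ on a
Lie groupoid. The function $\ell(p,q)=L(p^{-1}q)$ is a classical discrete
Lagrangian on a fiber of the source map, and it has the same
Poincar\'e-Cartan 2-form and Legendre transformations as $L$, up to linear
isomorphisms. The characterization then says that a square matrix is
invertible exactly when its transpose is. We also show that the uniqueness
clause of the theorem, as printed, lacks a hypothesis, and we determine
exactly when it holds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In classical discrete Mechanics, a Lagrangian is a function $\ell(p,q)$ of
two points of a manifold $Q$. One matrix, the mixed Hessian
$(\partial^2\ell/\partial p^i\partial q^j)$, decides whether its
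Poincar\'e-Cartan 2-form is symplectic and whether its two Legendre
transformations are locally invertible (see \cite{MW}). Moser and Veselov
\cite{MV} studied discrete systems on Lie groups as well. Weinstein \cite{W}
brought both cases into the setting of a function $L:G\to\R$ on a Lie
groupoid, and asked what regularity should mean there.

The answer is Theorem 4.13 of Marrero, Mart\'{\i}n de Diego and Mart\'{\i}nez
\cite{MMM}. The Poincar\'e-Cartan 2-section $\Omega_L$ is symplectic if and
only if $\F^-L$ is a local diffeomorphism, if and only if $\F^+L$ is; and in
that case there is a local evolution operator through each solution of the
discrete Euler-Lagrange equations. Three arguments are known to us.

The original one identifies the Lie algebroid $V\beta\oplus_GV\alpha$ with
two prolongations of $AG$. It then prolongs the Legendre transformations to
maps into a third one, and pulls back the canonical symplectic section of the
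latter. Marrero, Mart\'{\i}n de Diego and Stern \cite{MMS} obtain the
equivalence between the conditions on $\F^-L$ and $\F^+L$ from a more general
result on Lagrangian submanifolds of symplectic groupoids. They use the
cotangent groupoid and the symplectic orthogonality of its source and target
fibers. The most elementary argument, and the closest to ours, is in
\cite{Loc}. There the multiplication and the invariant vector fields are
written in coordinates on a symmetric neighborhood of an identity. The
Jacobian of $\F^-L$ turns out to be block triangular, and one block is
compared with the matrix $\rvec{X_i}(\lvec{Y_j}L)$ of $\Omega_L$, which
already appears in \cite[Remark 4.14]{MMM}. Bisections are used for elements
far from the identities.

We show that the classical case already contains the general one. Let $Q$ be
a fiber of the source map of $G$, and put
\[
\ell(p,q)=L(p^{-1}q),\qquad p,q\in Q.
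\]
When only $p$ moves, $p^{-1}q$ runs through a target fiber. When only $q$
moves, it runs through a source fiber. These are the only directions in which
$\Omega_L$ and $\F^\pm L$ differentiate $L$. As a consequence:
\begin{itemize}
\item[--] The three conditions of the theorem are read off from the mixed
Hessian of $\ell$, at any point of $G$. No symplectic structure on an
auxiliary space, no coordinate expression of the groupoid operations and no
bisection is needed.
\item[--] The existence of the Lie algebroid on which $\Omega_L$ lives, and
the preservation of $\Omega_L$ by the evolution, follow from the same
substitution. We therefore use no result of \cite{MMM}.
\end{itemize}
One clause of \cite[Theorem 4.13]{MMM} has to be amended. As printed, it says
that the local evolution operator agrees with every other one defined near
the same point. This is false in general (Section \ref{counter}). We prove
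the uniqueness that does hold, and we give a necessary and sufficient
condition for the printed form (Remark \ref{sharp}).

Passing to the source fibers is a known device in continuous Mechanics. It is
used for second order differential equations in \cite[Section 4]{Ex}; see also
\cite{W,LST} for the related reduction theory. When $G$ is a Lie group,
$(p,q)\mapsto p^{-1}q$ is the usual reduction map \cite[Section 5.5]{MMM}.
Moreover, our formula for $\Omega_L$ is an instance of its naturality under
morphisms \cite[Theorem 4.6]{MMM}. What we add is the observation that this
particular morphism loses no information about regularity, so that it proves
the theorem.

Section 2 collects the definitions. In Section 3 we compare $L$ with $\ell$,
and in Section 4 we deduce the theorem. Section 5 contains some examples,
including the counterexample to unrestricted uniqueness.

\section{Lie groupoids and discrete Lagrangians}

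\subsection{Lie groupoids}
We follow the conventions of \cite{MMM}; a general reference is \cite{Ma}.
Manifolds are Hausdorff and maps are smooth. Let $G\rightrightarrows M$ be a
Lie groupoid with source $\alpha$, target $\beta$, identity section
$\epsilon$ and inversion $i$. The product $gh$ is defined when
$\beta(g)=\alpha(h)$, and $l_g$, $r_g$ are the left and right translations.
We write $V\alpha=\ker T\alpha$ and $V\beta=\ker T\beta$.

The Lie algebroid $\tau:AG\to M$ has fibers $A_xG=V_{\epsilon(x)}\alpha$. Its
dual $\tau^*:A^*G\to M$ thus satisfies $\dim A^*G=\dim G$. Left translation
gives linear isomorphisms
\[
\lambda_g=T_{\epsilon(\beta(g))}l_g:A_{\beta(g)}G\longrightarrow V_g\alpha .
\]
A section $X$ of $AG$ defines the vector fields
\begin{equation}\label{inv}
\lvec{X}(g)=\lambda_g\bigl(X(\beta(g))\bigr),\qquad
\rvec{X}(g)=-T_{\epsilon(\alpha(g))}(r_g\circ i)\bigl(X(\alpha(g))\bigr),
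\end{equation}
and the bracket of $AG$ is defined by
$\lvec{\lcf X,Y\rcf}=[\lvec{X},\lvec{Y}]$.

\subsection{Discrete Poincar\'e-Cartan sections}
The vector bundle $\PG G=V\beta\oplus_GV\alpha$ is spanned by the sections
$\sigma_{X,Y}=(-\rvec{X},\lvec{Y})$, where $X,Y$ are sections of $AG$. Its Lie
algebroid structure is specified by
\begin{equation}\label{alg}
\rho(u,v)=u+v,\qquad
\lcf\sigma_{X,Y},\sigma_{X',Y'}\rcf=\sigma_{\lcf X,X'\rcf,\lcf Y,Y'\rcf}.
\end{equation}
These formulas, from \cite[Section 3]{MMM}, serve here only to define
$\Omega_L$. That such a structure exists is checked in Remark \ref{exists}.

For a function $L:G\to\R$, the \emph{Poincar\'e-Cartan sections} are
\[
\Theta^-_L(u,v)=-u(L),\qquad \Theta^+_L(u,v)=v(L),\qquad
\Omega_L=-d\Theta_L^+,
\]
where the differential of a 1-section is given by the usual formula
\begin{equation}\label{cartan}
d\Theta(\sigma,\sigma')=\rho(\sigma)\bigl(\Theta(\sigma')\bigr)
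-\rho(\sigma')\bigl(\Theta(\sigma)\bigr)-\Theta(\lcf\sigma,\sigma'\rcf).
\end{equation}
The Lagrangian $L$ is \emph{regular} if $\Omega_L$ is symplectic. Since
$\Omega_L$ is exact, this means that it is nondegenerate at every point.

\subsection{Discrete Legendre transformations}
The maps $\F^\pm L:G\to A^*G$ satisfy $\tau^*\circ\F^-L=\alpha$ and
$\tau^*\circ\F^+L=\beta$, and are defined by
\begin{equation}\label{leg}
\pai{\F^-L(g)}{X(\alpha(g))}=\rvec{X}(g)(L),\qquad
\pai{\F^+L(g)}{Y(\beta(g))}=\lvec{Y}(g)(L).
\end{equation}
A pair $(g,h)$ is a \emph{solution of the discrete Euler-Lagrange equations}
if $\beta(g)=\alpha(h)$ and $\lvec{X}(g)(L)=\rvec{X}(h)(L)$ for all $X$. These
two conditions together say that
\begin{equation}\label{del}
\F^+L(g)=\F^-L(h).
\end{equation}
A (local) \emph{evolution operator} is a map $\xi:U\to G$, with $U\subseteq G$
open, such that $(g,\xi(g))$ is a solution for each $g\in U$.

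\section{The lift of a discrete Lagrangian to a source fiber}\label{lift}

Fix $x\in M$, let $Q=\alpha^{-1}(x)$, and define
\[
\Phi:Q\times Q\longrightarrow G,\qquad \Phi(p,q)=p^{-1}q,\qquad\quad
\ell=L\circ\Phi .
\]
Any $g\in G$ is reached in this way: take $x=\alpha(g)$, $p=\epsilon(x)$ and
$q=g$. The fields $\lvec{X}$ are tangent to $Q$, so we have vector fields
\[
Z_{X,Y}(p,q)=\bigl(\lvec{X}(p),\lvec{Y}(q)\bigr)
\]
on $Q\times Q$. Their values fill every tangent space.

\begin{lemma}\label{lemma}
Let $p,q\in Q$ and $g=p^{-1}q$. The partial maps
\[
\Phi(\cdot,q):Q\to\beta^{-1}(\beta(g)),\qquad
\Phi(p,\cdot):Q\to\alpha^{-1}(\alpha(g))
\]
are diffeomorphisms. Hence their tangent maps form a linear isomorphism
\[
\Psi:T_pQ\oplus T_qQ\longrightarrow V_g\beta\oplus V_g\alpha,\qquad
\Psi(u,v)=\bigl(T\Phi(u,0),T\Phi(0,v)\bigr),
\]
with $\rho\circ\Psi=T\Phi$. Moreover,
\begin{equation}\label{key}
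\Psi\circ Z_{X,Y}=\sigma_{X,Y}\circ\Phi .
\end{equation}
\end{lemma}

\begin{proof}
The inverses of the partial maps are $h\mapsto qh^{-1}$ and $h\mapsto ph$. To
obtain \eqref{key}, differentiate
\[
\Phi(pa,q)=a^{-1}g,\qquad \Phi(p,qb)=gb
\]
at the identities, along $X(\alpha(g))$ and $Y(\beta(g))$ respectively, and
compare with \eqref{inv}.
\end{proof}

Let $D_1\ell(p,q)\in T_p^*Q$ and $D_2\ell(p,q)\in T_q^*Q$ be the partial
differentials of $\ell$. Its classical Poincar\'e-Cartan forms on $Q\times Q$
are
\[
\theta^-(u,v)=-D_1\ell(u),\qquad \theta^+(u,v)=D_2\ell(v),\qquad
\omega=-d\theta^+ .
\]

\begin{proposition}\label{prop}
For all $p,q\in Q$,
\begin{equation}\label{legl}
\F^-L(p^{-1}q)=-\lambda_p^*\,D_1\ell(p,q),\qquad
\F^+L(p^{-1}q)=\lambda_q^*\,D_2\ell(p,q).
\end{equation}
Furthermore, $\Psi^*\Theta_L^\pm=\theta^\pm$ and $\Psi^*\Omega_L=\omega$.
\end{proposition}

\begin{proof}
The equalities $\Psi^*\Theta^\pm_L=\theta^\pm$ are the chain rule for
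$\ell=L\circ\Phi$. Evaluating them on $Z_{X,Y}$, and using \eqref{key} and
\eqref{leg}, gives \eqref{legl}.

By \eqref{key}, the field $Z_{X,Y}$ is $\Phi$-related to
$\rho(\sigma_{X,Y})$. By the definition of the bracket of $AG$,
\begin{equation}\label{brZ}
[Z_{X,Y},Z_{X',Y'}]=Z_{\lcf X,X'\rcf,\lcf Y,Y'\rcf},
\end{equation}
which is the rule \eqref{alg} for the sections $\sigma_{X,Y}$. So formula
\eqref{cartan} for $d\Theta_L^+(\sigma_{X,Y},\sigma_{X',Y'})$, composed with
$\Phi$, is term by term the usual formula for
$d\theta^+(Z_{X,Y},Z_{X',Y'})$. Thus $\Psi^*\Omega_L=\omega$.
\end{proof}

\begin{remark}\label{exists}
Lemma \ref{lemma} also constructs the Lie algebroid \eqref{alg}. Let $x$ vary,
so that the products $Q\times Q$ are the fibers of the manifold
$\{(p,q)\in G\times G\mid\alpha(p)=\alpha(q)\}$ over $M$. A section $\sigma$
of $\PG G$ lifts to the vector field $\Psi^{-1}\circ\sigma\circ\Phi$ on this
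manifold, tangent to the fibers. Since $\Phi(kp,kq)=\Phi(p,q)$, the lift is
invariant under the translations $(p,q)\mapsto(kp,kq)$. Conversely, an
invariant field $Z$ tangent to the fibers is the lift of
$g\mapsto\Psi\bigl(Z(\epsilon(\alpha(g)),g)\bigr)$. Such fields are closed
under the Lie bracket, which therefore passes to sections. The Leibniz rule
follows from $\rho\circ\Psi=T\Phi$, and \eqref{alg} follows from \eqref{key}
and \eqref{brZ}.
\end{remark}

\section{Regularity and evolution}

\subsection{Discrete regular Lagrangians}
We can now prove \cite[Theorem 4.13]{MMM}, with part a) in pointwise form and
with the uniqueness clause amended.

\begin{theorem}\label{main}
Let $L:G\to\R$ be a discrete Lagrangian.

{\bf a)} For each $g\in G$, the following are equivalent:
\begin{enumerate}
\item $\Omega_L(g)$ is nondegenerate.
\item $\F^-L$ is a local diffeomorphism at $g$.
\item $\F^+L$ is a local diffeomorphism at $g$.
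\end{enumerate}
In particular, $L$ is regular if and only if $\F^-L$ is a local
diffeomorphism, and if and only if $\F^+L$ is one.

{\bf b)} Suppose that $L$ is regular and that $(g_0,h_0)$ solves the discrete
Euler-Lagrange equations. Then there are open neighborhoods $U_0$ of $g_0$ and
$V_0$ of $h_0$, and an evolution operator $\xi_L:U_0\to V_0$, such that:
\begin{enumerate}
\item $\xi_L(g_0)=h_0$.
\item $\xi_L$ is a diffeomorphism.
\item Any evolution operator $\xi':U_0'\to G$ agrees with $\xi_L$ at all the
points of $U_0\cap U_0'$ which it sends into $V_0$. If $g_0\in U_0'$ and
$\xi'(g_0)=h_0$, the two agree on the connected component of $g_0$ in
$U_0\cap U_0'$. If $\F^-L$ is injective, they agree on all of $U_0\cap U_0'$.
\end{enumerate}
\end{theorem}

\begin{proof}
\fbox{a)} Write $g=p^{-1}q$ as in Section \ref{lift}. Take any charts of $Q$
around $p$ and $q$, and consider the square matrix
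\[
H=\left(\frac{\partial^2\ell}{\partial p^i\,\partial q^j}(p,q)\right).
\]
We show that each condition is equivalent to the invertibility of $H$.

By Proposition \ref{prop}, the isomorphism $\Psi$ identifies $\Omega_L(g)$
with $\omega(p,q)=-H_{ij}\,dp^i\wedge dq^j$. This settles (i).

Since $\tau^*\circ\F^-L=\alpha$, the kernel of $T_g\F^-L$ lies in $V_g\alpha$.
As $\dim G=\dim A^*G$, the inverse function theorem shows that (ii) holds
exactly when the restriction of $\F^-L$ to the $\alpha$-fiber through $g$ is
an immersion at $g$. By Lemma \ref{lemma} and \eqref{legl}, this restriction
is
\[
q'\longmapsto-\lambda_p^*\,D_1\ell(p,q').
\]
Up to the fixed isomorphism $-\lambda_p^*$, its Jacobian at $q$ is $H$. This
settles (ii). In the same way, (iii) is decided on the $\beta$-fiber through
$g$, where $\F^+L$ is
\[
p'\longmapsto\lambda_q^*\,D_2\ell(p',q).
\]
Up to $\lambda_q^*$, its Jacobian at $p$ is the transpose of $H$. This settles
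(iii).

\fbox{b)} By \eqref{del}, $\F^+L(g_0)=\F^-L(h_0)$. By a), there are open
neighborhoods $U_0$ of $g_0$ and $V_0$ of $h_0$ which $\F^+L$ and $\F^-L$,
respectively, map diffeomorphically onto the same open set. Put
\[
\xi_L=(\F^-L|_{V_0})^{-1}\circ\F^+L|_{U_0}.
\]
For $g\in U_0$ and $h\in V_0$, equation \eqref{del} holds if and only if
$h=\xi_L(g)$. This shows that $\xi_L$ is an evolution operator, and gives (i),
(ii) and the first assertion of (iii).

The set where $\xi'=\xi_L$ is therefore the open set
$U_0\cap(\xi')^{-1}(V_0)$. It is also closed in $U_0\cap U_0'$, which gives
the second assertion. The third follows from
$\F^-L\circ\xi'=\F^+L=\F^-L\circ\xi_L$ on $U_0\cap U_0'$.
\end{proof}

\begin{remark}\label{sharp}
In \cite{MMM}, clause b)(iii) asserts that $\xi'=\xi_L$ on $U_0\cap U_0'$
whenever $g_0\in U_0'$. The proof given there tacitly assumes that $\xi'$
takes values in $V_0$, a restriction which is explicit in
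\cite[Section 3]{Loc}. The printed clause holds if and only if, for each
$g\in U_0$, the element $\xi_L(g)$ is the only $h$ in the whole of $G$ for
which $(g,h)$ is a solution.

Sufficiency is clear. For necessity, let $(g_1,h_1)$ be a solution with
$g_1\in U_0$ and $h_1\neq\xi_L(g_1)$. Theorem \ref{main} gives an evolution
operator $\xi_1$ with $\xi_1(g_1)=h_1$. If $g_1=g_0$, take $\xi'=\xi_1$.
Otherwise, let $\xi'$ be equal to $\xi_L$ and to $\xi_1$ on small disjoint
neighborhoods of $g_0$ and $g_1$. In both cases $\xi'(g_1)\neq\xi_L(g_1)$.
\end{remark}

\subsection{Preservation of the Poincar\'e-Cartan 2-section}
The lift also reduces the symplecticity of the evolution
\cite[Theorem 4.4]{MMM} to the classical argument. This is independent of
Theorem \ref{main}.

Let $\xi:U\to G$ satisfy $\alpha\circ\xi=\beta$. Its prolongation $\PG\xi$
sends $\sigma_{X,Y}(g)$ to the element of $\PG_{\xi(g)}G$ whose first
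component is $-\rvec{Y}(\xi(g))$ and whose anchor is
$T_g\xi\bigl(\rho(\sigma_{X,Y}(g))\bigr)$ (see \cite[Section 4.3]{MMM}).

\begin{proposition}
The map $\xi$ is an evolution operator if and only if
$(\PG\xi,\xi)^*\Theta_L^-=\Theta_L^+$. In that case,
$(\PG\xi,\xi)^*\Omega_L=\Omega_L$.
\end{proposition}

\begin{proof}
For each source fiber $Q$, define on $\Phi^{-1}(U)$ the map
\[
\hat\xi(p,q)=(q,r),\qquad r=q\,\xi(p^{-1}q).
\]
Then $\Phi\circ\hat\xi=\xi\circ\Phi$. Comparing first components and anchors,
by means of Lemma \ref{lemma}, we get $\Psi\circ T\hat\xi=\PG\xi\circ\Psi$. By
\eqref{legl}, equation \eqref{del} for the pair $(p^{-1}q,q^{-1}r)$ is
$D_2\ell(p,q)=-D_1\ell(q,r)$. So $\xi$ is an evolution operator if and only if
$\hat\xi^*\theta^-=\theta^+$ for every $Q$. Since $\theta^+-\theta^-=d\ell$,
this equality implies $\hat\xi^*\omega=\omega$. Proposition \ref{prop} turns
these two statements into the ones claimed.
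\end{proof}

\section{Examples}

\subsection{Pair groupoids, Lie groups and Atiyah groupoids}
If $G=M\times M$, then $Q\cong M$ and $\ell=L$. If $G$ is a Lie group, then
$Q=G$ and $\ell$ is the left-invariant Lagrangian whose reduction is $L$. If
$G=(P\times P)/K$ for a principal $K$-bundle $P$, then $Q\cong P$, the map
$\Phi$ is the quotient map and $\ell$ is the unreduced Lagrangian. In the last
two cases, the proof of Theorem \ref{main} shows that the reduced system is
regular exactly when the unreduced one is.

\subsection{A regular Lagrangian with two evolution operators}\label{counter}
Let $G$ be the additive group $\R^2$, and let $L(s,t)=e^s\cos t$. Here
$\lvec{X}=\rvec{X}$, so
\[
\F^-L(s,t)=\F^+L(s,t)=(e^s\cos t,\,-e^s\sin t).
\]
The Jacobian determinant is $-e^{2s}$, and hence $L$ is regular. By
\eqref{del}, the identity and the translation $(s,t)\mapsto(s,t+2\pi)$ are
both evolution operators, defined on all of $G$. They differ at every point,
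so no local operator can agree with both. Thus the uniqueness clause printed
in \cite{MMM} fails, whatever the choice of $U_0$, $V_0$ and $\xi_L$.

\section{Conclusions and outlook}

A discrete Lagrangian on a Lie groupoid is regular precisely when its lifts to
the source fibers are regular in the classical sense. The Lie algebroid, the
Poincar\'e-Cartan sections and the Legendre transformations of \cite{MMM} all
become their classical counterparts on $Q\times Q$. It would be interesting to
see how far the same lift shortens the regularity theory of constrained
discrete systems \cite{MMS}.

\end{document}
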